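\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\Spec}{\operatorname{Spec}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{nt}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{The integral Chow ring, $K$-theory and cobordism of punctual Hilbert
schemes on toric surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
For a smooth projective toric surface $X$, Evain described the rational
equivariant Chow ring of the Hilbert scheme $\HH^d(X)$ by congruences. We
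determine this ring over the integers, together with the equivariant
$K$-theory and cobordism rings. Each fixed point provides one congruence and
one basis vector. Both are given by a closed formula, and both systems are
triangular. The same formula applies to the fixed locus of any subgroup of the
torus, and it yields the Chow ring and the $K$-theory for every smooth toric
surface, projective or not. We also show that the reduction to one-dimensional
subtori, on which the rational description rests, is valid exactly when the
primes $p\le d/2$ are inverted.

\section*{Introduction}
Consider a smooth projective surface $X$ and the Hilbert scheme
$\HH^d=\HH^d(X)$ of its subschemes of length $d$. We are interested in the
intersection ring of $\HH^d$ when no denominators are allowed.

With rational coefficients, much is known. Ellingsrud and Str{\o}mme \cite{ES}
found cell decompositions for the plane and the Hirzebruch surfaces, and
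Nakajima's operators \cite{Na} give a basis of the cohomology for every complex
surface. Products can be computed by the methods of Lehn \cite{Le} and of
Costello and Grojnowski \cite{CoGr}. Explicit formulas for the multiplication
by tautological Chern characters, with no assumption on the canonical class,
were obtained recently by Li and Shi \cite{LS} and by Mozgovoy \cite{Mo}.

When $X$ is toric, with torus $T$, there is a more direct model. Restriction to
the finite set $\HH^{d,T}$ embeds the equivariant Chow ring in a product of
polynomial rings, and the problem is to recognise the image. Evain \cite{Ev}
solved it over $\QQ$. He starts from Brion's formula \cite{Br}
\begin{equation}\label{eq:brion}
A_T^*(\HH^d)_\QQ=\bigcap_{T'}A_T^*(\HH^{d,T'})_\QQ ,
\end{equation}
where $T'$ runs through the one-dimensional subtori. He finds generators of
each term by embedding graded Hilbert schemes in products of Grassmannians, and
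he converts each generator into a congruence by Bott's formula. He also
suggests that there should be an analogue in $K$-theory. For the affine plane,
the changes of basis between fixed points, cells and Nakajima classes were
later computed by Chaput and Evain \cite{CE}.

Over the integers, the ordinary cohomology of $\HH^d$ for a complex toric
surface has a basis due to Qin and Wang \cite{QW}, in which one can multiply by
passing through $\QQ$, and ring generators due to Markman \cite{Mar}. In
characteristic zero, the $K$-group of $\HH^d$ is identified additively with the
$S_d$-equivariant $K$-group of $X^d$ \cite{BKR,Ha}. As far as we know, explicit
congruences have not been given for the integral equivariant Chow ring, for
equivariant $K$-theory or for equivariant cobordism.
\medskip

The purpose of this paper is to give them. Let $h_T$ be any of these three
theories, with integer coefficients, and let $S=h_T(\mathrm{point})$. To each
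fixed point $\lambda\in\HH^{d,T}$ we attach a finite set of \emph{chains}. A
chain $\tau$ consists of monomial subschemes $Z_0(\tau),Z_1(\tau),\dots$ and of
invariant divisors. It carries two explicit representations $F_\tau$ and
$\Theta_\tau$ of $T$. We prove in Theorem~\ref{thm:main} that, for every closed
subgroup $G\subset T$,
\[
h_T(\HH^{d,G})=\Bigl\{\alpha\in S^{\HH^{d,T}}\ :\
\sum_{\tau\text{ of type }\lambda}
\frac{e(F_\tau^G)}{e(\Theta_\tau^G)}\,\alpha_{Z_0(\tau)}\in S
\ \text{ for all }\lambda\Bigr\},
\]
where $e$ is the Euler class. This system is triangular, every valid congruence
is a unique combination of its members, and its coefficients also give a basis
of the ring. For $G=1$ we obtain the Hilbert scheme itself. For $G=T'$ we
obtain the graded Hilbert schemes.

The passage from $\QQ$ to $\ZZ$ cannot be made through \eqref{eq:brion}. By
Theorem~\ref{thm:subtori}, that formula holds over a subring of $\QQ$ if and
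only if all primes $p\le d/2$ are invertible in it. In particular it fails over
$\ZZ$ for every $X$ and every $d\ge4$. Where it does hold,
Corollary~\ref{cor:numerical} replaces the congruences of \cite{Ev} by an
irredundant system with numerical coefficients.
\medskip

\textit{The method.}
We keep from \cite{Ev} the idea, credited there to Brion, that Bott's formula
turns generators into congruences. The generators are different. They play the
part of the Bott--Samelson classes in the work of Kostant and Kumar on flag
varieties \cite{KK}. There are three steps.
\begin{itemize}
\item A monomial subscheme is dismantled by taking successive residual schemes
with respect to curves, as in Hirschowitz's Horace method \cite{Hi}.
\item Each residuation is imposed by the top Chern class of the Ext class of
Carlsson and Okounkov \cite{CO}. Such Chern classes are virtual classes of
nested Hilbert schemes \cite{GT}, but we only need their values at fixed
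points. The composite classes are triangular.
\item An identity of Bessenrodt on hooks \cite{Be} implies that the
intersection matrix of these classes is invertible over $S$. This forces them
to be a basis.
\end{itemize}

The surface is projective until Section~\ref{sec:open}, where the Chow ring and
the $K$-theory are computed for an arbitrary smooth toric surface. The
filtrability assumption of \cite{Ev} is not needed there. The last section
contains two examples, one of which is the integral Chow ring of
$\HH^3(\PP^2)$.

\section{Staircases and equivariant rings}

The ground field $k$ is algebraically closed. Its characteristic is arbitrary,
except that it is zero whenever cobordism is concerned.

\subsection*{Coordinates on $X$}
We write the character group $\hat T$ multiplicatively. The representation ring
is $R(T)=\ZZ[\hat T]$, and $V^*$ is the dual of $V$. A Laurent monomial on $X$
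is identified with the class in $R(T)$ of the line that it spans.

Let $p_1,\dots,p_r$ ($r\ge3$) be the fixed points of $X$ in cyclic order. Let
$C_i$ be the invariant curve through $p_i$ and $p_{i+1}$, with $p_{r+1}=p_1$.
The invariant chart at $p_i$ is $U_i=\Spec k[x_i,y_i]$. We name the coordinates
so that $y_1$ is the equation of $C_1$, and so that $y_i$ is the equation of
$C_{i-1}$ for $2\le i\le r$. Thus $C_r$ has the equations $x_1$ and $x_r$. The
coordinates along an invariant curve at its two ends are inverse to each other,
which gives
\begin{equation}\label{eq:coord}
x_2=x_1^{-1},\qquad x_{i+1}=y_i^{-1}\quad(2\le i\le r-1),\qquad y_r=y_1^{-1}.
\end{equation}

A subgroup $G\subset T$ always means a closed subgroup scheme. For $V\in R(T)$,
we write $V^G$ for the sum of the terms that are trivial on $G$. If $Y$ is a
smooth $T$-variety, then $Y^G$ is smooth, it contains $Y^T$, and its tangent
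space at $y\in Y^T$ is $(T_yY)^G$. We put $\HH^{d,G}=(\HH^d)^G$.

\subsection*{Staircases}
A partition $\pi=(\pi_1\ge\pi_2\ge\cdots)$ is identified with the staircase of
monomials $x^uy^v$ such that $u<\pi_{v+1}$. The parts $\pi_j$ are the lengths of
the rows, and the parts $\pi^t_j$ of the conjugate partition are the lengths of
the columns. We write $V_\pi$ for the sum of the monomials of $\pi$. For any
monomial $s=x^uy^v$, in $\pi$ or not, the arm and the leg are
\[
a_\pi(s)=\pi_{v+1}-u-1,\qquad l_\pi(s)=\pi^t_{u+1}-v-1 .
\]
Put
\[
\Theta^x_\pi=\sum_{s\in\pi}x^{-a_\pi(s)-1}y^{l_\pi(s)},\qquad
\Theta^y_\pi=\sum_{s\in\pi}x^{a_\pi(s)}y^{-l_\pi(s)-1}.
\]

Let $\cM_d$ be the set of multistaircases
$\lambda=(\lambda^1,\dots,\lambda^r)$ of total size $d$. Reading $\lambda^i$ in
the coordinates $x_i,y_i$, we identify $\cM_d$ with $\HH^{d,T}$. Let
$\Theta_\lambda^x=\sum_i\Theta^x_{\lambda^i}(x_i,y_i)$, and define
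$\Theta_\lambda^y$ in the same way. The tangent space of $\HH^d$ at $\lambda$ is
\[
\Theta_\lambda=\Theta^x_\lambda+\Theta^y_\lambda ,
\]
see \cite{ES} and \cite[Proposition 5.8]{Na}.

\subsection*{The three theories}
The symbol $h_T$ stands for the equivariant Chow ring \cite{EG,Br}, the
Grothendieck ring of equivariant vector bundles \cite{Me}, or equivariant
algebraic cobordism \cite{Kr}. The coefficient ring $S=h_T(\Spec k)$ and the
Euler class $e(\chi)$ of a character are as follows, $\mathbb L$ being the
Lazard ring.
\[
\begin{array}{c|c|c}
h_T&S&e(\chi)\\ \hline
A_T^*&\ZZ[t_1,t_2]&c_1(\chi)\\
K_T&R(T)&1-\chi^{-1}\\
\Omega_T^*&\text{graded power series in $t_1,t_2$ over }\mathbb L&c_1(\chi)
\end{array}
\]
In each case $S$ is a domain, and we denote its fraction field by $Q$. We have
$e(\chi)=0$ if and only if $\chi=1$. For $\chi\ne1$, the quotient
$e(\chi^{-1})/e(\chi)$ is a unit of $S$: it is $-1$, or $-\chi$, or a series of
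degree zero with constant term $-1$. For a representation $V$, the class $e(V)$
is the product of the Euler classes of its weights.

The three theories have pullbacks, projective pushforwards, homotopy
invariance, localisation sequences and the self-intersection formula. For
cobordism, see \cite[Section 2, Propositions 3.1 and 4.1]{Kr}. They also have
Chern classes, which extend to virtual bundles by the Whitney formula. In
$K$-theory these are the classes for which $c_1(L)=1-L^{-1}$.

We recall the form of the localisation theorem that we use.

\begin{prop}\label{prop:loc}
Let $Y$ be a smooth projective $T$-variety, possibly disconnected, with $Y^T$
finite.
\begin{enumerate}
\item The restriction $h_T(Y)\to S^{Y^T}$ is injective. The same holds for any
open subset of $Y$ which is a union of Bia{\l}ynicki-Birula cells for a generic
one-parameter subgroup.
\item If $f:Y\to Y'$ is an equivariant morphism to another such variety, then
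\[
(f_*\beta)_{y'}=e(T_{y'}Y')\sum_{y\in Y^T,\ f(y)=y'}\frac{\beta_y}{e(T_yY)} .
\]
\end{enumerate}
\end{prop}
\begin{proof}
By \cite[Section 3.1]{Br}, the variety in (1) has a finite filtration by
invariant open subsets $Y_0\supset Y_1\supset\cdots\supset\emptyset$ in which
each $Y_j\setminus Y_{j+1}$ is a cell, isomorphic to a representation of $T$.
Let $\beta\in h_T(Y_j)$ vanish at the fixed points. By descending induction on
$j$, it vanishes on $Y_{j+1}$. So it is the class of the cell multiplied by
some $c\in S$. Its value at the origin of the cell is $c$ times a non-zero
Euler class, hence $c=0$.

For (2), let $\Pi=\prod_ye(T_yY)$. The classes $\Pi\beta$ and
$\sum_y\beta_y\,(\Pi/e(T_yY))\,[y]$ have the same restrictions, so they are
equal. Now apply $f_*$ and restrict to $y'$.
\end{proof}

From now on, $h_T(\HH^{d,G})$ is regarded as a subring of $S^{\cM_d}$.

\section{A splitting of the tangent weights}

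In this section, we divide the weights of $\Theta_\lambda$ into two parts and
show that the two parts balance when $\lambda$ varies.

\begin{nt}\label{nt:plus}
For $\lambda\in\cM_d$, let
\[
\Theta^+_\lambda=\Theta^x_\lambda
-\sum_{s\in\lambda^1,\ l(s)=0}x_1^{-a(s)-1}
+\sum_{s\in\lambda^r,\ a(s)=0}y_r^{-l(s)-1},
\qquad
\Theta^-_\lambda=\Theta_\lambda-\Theta^+_\lambda .
\]
Arms and legs are taken in the staircase containing $s$. The first sum is part
of $\Theta_\lambda^x$ and the second is part of $\Theta_\lambda^y$, so
$\Theta_\lambda^+$ and $\Theta_\lambda^-$ are representations.
\end{nt}

The next lemma is due to Bessenrodt \cite{Be}; see also Bacher and Manivel
\cite{BM}. We include a proof for convenience.

\begin{lm}\label{lm:hooks}
The number of pairs $(\pi,s)$, where $\pi$ is a partition of $n$ and $s\in\pi$
has arm $a$ and leg $l$, depends only on $n$ and on $g=a+l+1$.
\end{lm}
\begin{proof}
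Call this number $c_{g,l}(n)$. Encode $\pi$ by the set
$\beta=\{\pi_j-j:j\ge1\}$, and let $f(i)=\#(\beta\cap[i,i+g-1])$. The monomials
$s$ in question correspond to the integers $i\notin\beta$ such that
$i+g\in\beta$ and exactly $l$ elements of $\beta$ lie strictly between $i$ and
$i+g$. These are the places where $f$ rises from $l$ to $l+1$.

Replacing $i+g$ by $i$ in $\beta$ lowers the size by $g$, and turns the rise
into a fall from $l+1$ to $l$. This operation is a bijection between partitions
with a marked rise and partitions with a marked fall. Now $f$ goes from $g$ at
$-\infty$ to $0$ at $+\infty$ by steps of size at most one. So every partition
has one more such fall than it has such rises. Hence $c_{g,l}(n+g)-c_{g,l}(n)$
is the number of partitions of $n$. Since $c_{g,l}(n)=0$ for $n<g$, the lemma
follows.
\end{proof}

\begin{prop}\label{prop:unit}
For every subgroup $G\subset T$, the product
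\[
\prod_{\lambda\in\cM_d}\frac{e(\Theta_\lambda^{-,G})}{e(\Theta_\lambda^{+,G})}
\]
is a unit of $S$.
\end{prop}
\begin{proof}
By Lemma~\ref{lm:hooks}, the number of pairs $(\lambda,s)$, where
$\lambda\in\cM_d$ and $s\in\lambda^i$ has arm $a$ and leg $l$, is an integer
$c_g$ which depends only on $g=a+l+1$. It does not depend on $i$. Put
\[
A_g=\sum_{i=1}^r\ \sum_{l=1}^{g-1}x_i^{l-g}y_i^{l}.
\]
Separating the weights that involve both coordinates from the others, we find
\begin{align*}
\sum_\lambda\Theta^+_\lambda&=\sum_gc_g\Bigl(A_g+x_2^{-g}
+\sum_{i=2}^{r-1}x_{i+1}^{-g}+y_r^{-g}\Bigr),\\
\sum_\lambda\Theta^-_\lambda&=\sum_gc_g\Bigl(A_g^*+x_1^{-g}
+\sum_{i=2}^{r-1}y_i^{-g}+y_1^{-g}\Bigr).
\end{align*}
By \eqref{eq:coord}, these two representations are dual to each other. So are
their $G$-invariant parts. The product is therefore a product of units
$e(\chi^{-1})/e(\chi)$.
\end{proof}

\section{Ext classes and residual schemes}

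Let $Z\subset X$ be a finite subscheme and $D$ an effective divisor. The
residual scheme $\Res_DZ$ is defined by the ideal $(I_Z:I_D)$. It satisfies
\begin{equation}\label{eq:length}
\length Z=\length(Z\cap D)+\length\Res_DZ .
\end{equation}
If $Z$ is monomial and $D$ has the equation $y_i^m$ at $p_i$, residuation
deletes the first $m$ rows of the staircase at $p_i$.

Let $P$ be a $T$-stable linear system on $X$, possibly reduced to one divisor.
Let $\mathcal D\subset P\times X$ be the universal divisor, and give
$\cO(\mathcal D)$ its natural linearisation. Following \cite{CO}, we consider
\[
\mathcal E=R\,\mathrm{pr}_*\bigl((1-\mathcal I'^{\vee}\cdot\mathcal I)\cdot
\cO(\mathcal D)\bigr)\ \in\ K_T(\HH^n\times\HH^{n'}\times P).
\]
Here $\mathcal I$ and $\mathcal I'$ are the classes of the two universal
ideals, and $\mathrm{pr}$ is the projection along $X$.

Let $(Z,Z',D)$ be a fixed point. We have
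$1-I_{Z'}^\vee I_Z=\cO_Z+\cO_{Z'}^\vee-\cO_{Z'}^\vee\cO_Z$. In a chart with
coordinates $x,y$, the Koszul complex shows that the class $o$ of the origin
satisfies $o^\vee=o/xy$ and $o^2=(1-x)(1-y)\,o$. Hence the fibre of
$\mathcal E$ is
\begin{equation}\label{eq:fibre}
\mathcal E(Z,Z',D)=\sum_{i=1}^rf_i^{-1}\,E(\pi^i,\rho^i)(x_i,y_i),
\end{equation}
where $\pi^i$ and $\rho^i$ are the staircases of $Z$ and $Z'$ at $p_i$, where
$f_i$ is the monomial equation of $D$ in $U_i$, and where
\begin{equation}\label{eq:E}
E(\pi,\rho)=V_\pi+\frac{V_\rho^*}{xy}\,K_\pi,\qquad
K_\pi=1-(1-x)(1-y)V_\pi .
\end{equation}
By \cite[Lemma 6]{CO}, in the form given at the end of its proof,
\begin{equation}\label{eq:armleg}
E(\pi,\rho)=\sum_{s\in\pi}x^{-a_\rho(s)-1}y^{l_\pi(s)}
+\sum_{s\in\rho}x^{a_\pi(s)}y^{-l_\rho(s)-1}.
\end{equation}
Thus $\mathcal E(Z,Z',D)$ is a true representation, of dimension $n+n'$.
Moreover $E(\pi,\pi)=\Theta_\pi^x+\Theta_\pi^y$.

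The following criterion is familiar in the study of Nekrasov's partition
functions.

\begin{lm}\label{lm:vanish}
The representation $\mathcal E(Z,Z',D)$ has no trivial weight if and only if
$\Res_DZ\subset Z'$.
\end{lm}
\begin{proof}
We work in one chart, with staircases $\pi,\rho$ and equation $f=x^by^c$. The
ideal of $Z'$ is generated by the monomials $g_v=x^{\rho_{v+1}}y^v$, $v\ge0$.
So the inclusion fails if and only if $fg_v\in\pi$ for some $v$.

The monomial $f$ cannot occur in the second sum of \eqref{eq:armleg}. It occurs
in the first if and only if some $s=x^uy^v$ has $u=\rho_{v+1}+b$ and
$l_\pi(s)=c$. This says that $fg_v$ is the top monomial of a column of $\pi$,
and in that case the inclusion fails.

Conversely, let $v$ be maximal with $fg_v\in\pi$. Since $g_{v+1}$ divides
$yg_v$ and $fg_{v+1}\notin\pi$, we have $yfg_v\notin\pi$. Thus $fg_v$ is the
top of a column.
\end{proof}

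\begin{lm}\label{lm:diag}
Suppose that the first $m$ rows of $\pi$ have the same length $c$, and let
$\rho$ be obtained by deleting them. Then
\[
y^{-m}E(\pi,\rho)=\Theta^x_\rho+\Theta^y_\pi .
\]
\end{lm}
\begin{proof}
Let $R$ be the sum of the deleted monomials. We have
\[
V_\pi=R+y^mV_\rho,\qquad (1-x)(1-y)R=(1-x^c)(1-y^m),\qquad
\frac{R^*}{xy}=x^{-c}y^{-m}R .
\]
It follows that $K_\pi=x^c(1-y^m)+y^mK_\rho$ and that
$RK_\pi=R-(1-x^c)(1-y^m)V_\pi$. Substituting in \eqref{eq:E} gives
\begin{align*}
y^{-m}E(\pi,\rho)-E(\rho,\rho)&=y^{-m}R+x^c(y^{-m}-1)\frac{V_\rho^*}{xy},\\
y^{-m}E(\pi,\rho)-E(\pi,\pi)&=x^{-c}(V_\rho-V_\pi).
\end{align*}
On the right, the first line involves only negative powers of $y$, and the
second only non-negative powers. So the part of $y^{-m}E(\pi,\rho)$ of
non-negative degree in $y$ is that of $E(\rho,\rho)$, namely $\Theta_\rho^x$.
Its part of negative degree is that of $E(\pi,\pi)$, namely $\Theta_\pi^y$.
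\end{proof}

\section{Chains}

Fix $\lambda\in\cM_d$. In this section, we construct a smooth projective
variety $B_\lambda$ over $\HH^d$ and a virtual bundle $F$ on it. We then
examine the fibres of $F$ at the fixed points.

\subsection*{The standard chain}
Let $D^0$ and $D^\infty$ be the divisors of zeros and of poles of the rational
function $y_r$. For $m\ge1$, let $P(m)\simeq\PP^m$ be the linear system of the
divisors $\operatorname{div}f(y_r)+mD^\infty$, where $f$ is a non-zero
polynomial of degree at most $m$. Its fixed points are the divisors
$vD^0+(m-v)D^\infty$, $0\le v\le m$. Such a divisor has the equation $y_r^v$ in
$U_r$, and the tangent space of $P(m)$ at this point is
$\sum_{0\le u\le m,\,u\ne v}y_r^{u-v}$.

Start with the subscheme $Z_0^\lambda=\lambda$. As long as $Z_{j-1}^\lambda$ is
not empty, define a linear system $P_j$ and a divisor $D_j^\lambda\in P_j$ as
follows.
\begin{itemize}
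\item If $Z_{j-1}^\lambda$ meets one of $C_1,\dots,C_{r-2}$, then $D_j^\lambda$
is the first of these curves that it meets, and $P_j=\{D_j^\lambda\}$.
\item Otherwise $Z_{j-1}^\lambda$ is supported at $p_r$. If its staircase has
exactly $m$ rows of maximal length, then $D_j^\lambda=mD^0$ and $P_j=P(m)$.
\end{itemize}
Put $Z_j^\lambda=\Res_{D_j^\lambda}Z_{j-1}^\lambda$. Thus we first delete the
rows of $\lambda^1$ and $\lambda^2$ simultaneously, one of each at a time. Then
we delete the rows of $\lambda^3,\dots,\lambda^{r-1}$ one by one, and finally
those of $\lambda^r$ in blocks of equal rows.

Let $N$ be the number of steps, and let $n_j$ be the length of $Z_j^\lambda$,
so that $n_0=d$ and $n_N=0$. Let
\[
B_\lambda=\prod_{j=0}^N\HH^{n_j}\times\prod_{j=1}^NP_j .
\]
A \emph{chain of type $\lambda$} is one of the finitely many $T$-fixed points
$\tau=(Z_0,\dots,Z_N;D_1,\dots,D_N)$ of $B_\lambda$. The tangent space at
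$\tau$ is
\[
\Theta_\tau=\sum_{j=0}^N\Theta_{Z_j}+\sum_{j=1}^NT_{D_j}P_j .
\]
The chain $\tau_\lambda=(Z_j^\lambda;D_j^\lambda)$ is called \emph{standard}.

\subsection*{The virtual bundle $F$}
The first steps treat $p_1$ and $p_2$ together, and we need some line bundles
to tell these two points apart. On each $\HH^n$, let $\mathcal N$ be the
equivariant line bundle with fibre
$\det H^0(\cO_Z(C_r))\otimes\det H^0(\cO_Z)^{-1}$. At a multistaircase $\nu$,
\[
\mathcal N(\nu)=x_1^{-|\nu^1|}\,x_r^{-|\nu^r|}.
\]
Let $q$ be the number of steps along $C_1$. It is the number of parts of the
partition $\lambda^1+\lambda^2=(\lambda^1_j+\lambda^2_j)_j$. Define line
bundles on $B_\lambda$ by $w_j=\mathcal N(Z_{j-1})\,\mathcal N(Z_j)^{-1}$ for
$1\le j\le q$, and by $w_{q+1}=1$. We set
\begin{equation}\label{eq:F}
F=\sum_{j=1}^N\mathcal E(Z_{j-1},Z_j,D_j)+W,\qquad
W=\sum_{j=1}^q\ \sum_{0\le t<\lambda^1_j-\lambda^1_{j+1}}
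x_1^t\,\frac{w_j}{w_{j+1}} .
\end{equation}
This is a class in $K_T(B_\lambda)$. Its fibre $F_\tau$ at a chain is a true
representation, whose weights are listed by \eqref{eq:fibre},
\eqref{eq:armleg} and \eqref{eq:F}.

\subsection*{Triangularity}
Partitions are ordered lexicographically. We order $\cM_d$ totally by comparing
lexicographically the sequences of partitions
\[
(\lambda^1+\lambda^2,\ \lambda^1,\ \lambda^3,\ \dots,\ \lambda^r).
\]

\begin{prop}\label{prop:triang}
Let $\tau$ be a chain of type $\lambda$ such that $F_\tau$ has no trivial
weight. If $Z_0\le\lambda$, then $\tau=\tau_\lambda$.
\end{prop}
\begin{proof}
Write $\nu=Z_0$. By Lemma~\ref{lm:vanish}, $\Res_{D_j}Z_{j-1}\subset Z_j$ for
all $j$. So \eqref{eq:length} gives
\begin{equation}\label{eq:ineq}
\length(Z_{j-1}\cap D_j)\ge n_{j-1}-n_j ,
\end{equation}
and equality implies $Z_j=\Res_{D_j}Z_{j-1}$. We show, step after step, that
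equality holds.

\textit{The steps along $C_1$.} Let $j\le q$, and assume equality at the
earlier steps. Then $Z_{j-1}$ is obtained from $\nu$ by deleting $j-1$ rows of
$\nu^1$ and of $\nu^2$, and the first $j-1$ parts of $\nu^1+\nu^2$ and of
$\lambda^1+\lambda^2$ agree. The inequality \eqref{eq:ineq} reads
$\nu^1_j+\nu^2_j\ge\lambda^1_j+\lambda^2_j$. As $\nu\le\lambda$, it is an
equality. Hence the first $q$ parts agree. The partition $\lambda^1+\lambda^2$
has no other part, so $\nu\le\lambda$ implies
$\nu^1+\nu^2=\lambda^1+\lambda^2$.

It follows that $w_j=x_1^{-\nu_j^1}$ for $1\le j\le q+1$. The weights of
$W_\tau$ are therefore
\begin{equation}\label{eq:W}
x_1^{\,t-(\nu^1_j-\nu^1_{j+1})},\qquad 1\le j\le q,\quad
0\le t<\lambda^1_j-\lambda^1_{j+1}.
\end{equation}
None of them is trivial, so $\nu^1_j-\nu^1_{j+1}\ge\lambda^1_j-\lambda^1_{j+1}$
for all $j$. Summing these inequalities, we get $\nu^1_j\ge\lambda^1_j$ for all
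$j$. As $\nu\le\lambda$, we conclude that $\nu^1=\lambda^1$, and then that
$\nu^2=\lambda^2$.

\textit{The steps along $C_i$, for $2\le i\le r-2$.} Assume that $\nu$ and
$\lambda$ agree at $p_1,\dots,p_i$, and that equality holds at the steps along
the earlier curves. After those steps, the subscheme is
$(\emptyset,\dots,\emptyset,\nu^{i+1},\dots,\nu^r)$. It can meet $C_i$ only at
$p_{i+1}$, and $\nu^{i+1}\le\lambda^{i+1}$. The induction on rows used for
$\nu^1+\nu^2$ now applies to $\nu^{i+1}$. It gives equality at the steps along
$C_i$, and $\nu^{i+1}=\lambda^{i+1}$.

\textit{The last steps.} Suppose that $Z_{j-1}$ and $Z_{j-1}^\lambda$ are
supported at $p_r$, with respective staircases $\pi'\le\pi$. By the above, this
is so at the first of these steps. The staircase $\pi$ begins with $m$ rows of
length $c>0$, where $P_j=P(m)$. The divisor $D_j$ has the equation $y_r^v$ for
some $v\le m$, and \eqref{eq:ineq} reads $\pi'_1+\dots+\pi'_v\ge mc$. Since
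$\pi'_1\le c$, we must have $v=m$ and $\pi'_1=\dots=\pi'_m=c$. So
$D_j=D_j^\lambda$, equality holds, and the assumption is satisfied at the next
step.

In the end $\nu=\lambda$, every $D_j$ is $D_j^\lambda$, and every $Z_j$ is the
residual scheme of $Z_{j-1}$. Thus $\tau=\tau_\lambda$.
\end{proof}

\begin{prop}\label{prop:diag}
For $\tau=\tau_\lambda$, the representation $F_\tau$ has no trivial weight, and
$\Theta_\tau-F_\tau=\Theta^+_\lambda$.
\end{prop}
\begin{proof}
Consider the step $j$ of the standard chain at a point $p_i$. There are three
possibilities: $D_j$ does not contain $p_i$, and the staircase is unchanged; or
the staircase of $Z_{j-1}$ is empty; or $D_j$ has the equation $y_i^m$ and
Lemma~\ref{lm:diag} applies. Adding the contributions of all the points, we get
\[
\mathcal E(Z_{j-1},Z_j,D_j)=\Theta^x_{Z_j}+\Theta^y_{Z_{j-1}} .
\]
This has no trivial weight. Since $Z_N$ is empty, the sum over $j$ telescopes:
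\[
\sum_{j=0}^N\Theta_{Z_j}-\sum_{j=1}^N\mathcal E(Z_{j-1},Z_j,D_j)
=\Theta^x_\lambda .
\]

The monomials of leg zero in the $j$-th row of $\lambda^1$ have arms
$0,\dots,\lambda^1_j-\lambda^1_{j+1}-1$. By \eqref{eq:W} with $\nu=\lambda$,
the representation $W_\tau$ is thus the first sum in Notation~\ref{nt:plus}.

In a maximal block of $m$ equal rows of $\lambda^r$, the monomials of arm zero
have legs $0,\dots,m-1$. The tangent space of $P(m)$ at $mD^0$ is
$y_r^{-1}+\dots+y_r^{-m}$. So $\sum_jT_{D_j}P_j$ is the second sum in
Notation~\ref{nt:plus}.
\end{proof}

\section{Bases and congruences}

Fix a subgroup $G\subset T$. For each $\lambda$, choose a union $B'_\lambda$ of
connected components of $B_\lambda^G$ that contains $\tau_\lambda$. The
simplest choice is $B'_\lambda=B_\lambda^G$, which contains all the chains.
Smaller choices give shorter formulas.

\begin{nt}
For $\lambda,\nu\in\cM_d$, let
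\[
m_{\lambda\nu}=\sum_{\tau}\frac{e(F_\tau^G)}{e(\Theta_\tau^G)}\ \in Q,
\]
the sum being over the chains $\tau\in B'_\lambda$ with $Z_0=\nu$. Define a
tuple $b_\lambda\in Q^{\cM_d}$ and a linear form $\varphi_\lambda$ on
$Q^{\cM_d}$ by
\[
b_\lambda(\nu)=e(\Theta_\nu^G)\,m_{\lambda\nu},\qquad
\varphi_\lambda(\alpha)=\sum_\nu m_{\lambda\nu}\,\alpha_\nu .
\]
\end{nt}

A trivial weight of $F_\tau$ is also a weight of $F_\tau^G$, and it kills the
corresponding term. In particular, only the chains with
$\Res_{D_j}Z_{j-1}\subset Z_j$ for all $j$ contribute.
Propositions~\ref{prop:triang} and \ref{prop:diag} give
\begin{equation}\label{eq:triang}
m_{\lambda\nu}=b_\lambda(\nu)=0\quad(\nu<\lambda),\qquad
m_{\lambda\lambda}=\frac1{e(\Theta_\lambda^{+,G})},\qquad
b_\lambda(\lambda)=e(\Theta_\lambda^{-,G}).
\end{equation}

\begin{thm}\label{thm:main}
Let $X$ be a smooth projective toric surface and $G\subset T$ a subgroup. Let
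$h_T$ be the equivariant Chow ring, $K$-theory or cobordism, with integer
coefficients.
\begin{enumerate}
\item The ring $h_T(\HH^{d,G})$ consists of the tuples $\alpha\in Q^{\cM_d}$
that satisfy
\[
\varphi_\lambda(\alpha)\in S\qquad\text{for all }\lambda\in\cM_d .
\]
\item The tuples $b_\lambda$ form a basis of the $S$-module $h_T(\HH^{d,G})$.
\item The forms $\varphi_\lambda$ are a basis of the dual module. In other
words, every linear form on $Q^{\cM_d}$ which maps $h_T(\HH^{d,G})$ into $S$ is
a unique $S$-linear combination of the $\varphi_\lambda$.
\end{enumerate}
\end{thm}
\begin{proof}
The variety $B'_\lambda$ is smooth, projective and $T$-stable, and $G$ acts
trivially on it. Taking $G$-invariants of equivariant bundles on $B'_\lambda$
is an exact operation, so it defines a class $F^G\in K_T(B'_\lambda)$. Let
$c_{\mathrm{top}}(F^G)$ be its Chern class of degree equal to its rank, on each
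component. The fibre $F_\tau^G$ at a chain is a true representation, so
$c_{\mathrm{top}}(F^G)$ restricts to $e(F_\tau^G)$ at $\tau$.

Let $\mathrm{pr}_0:B'_\lambda\to\HH^{d,G}$ be the first projection. By
Proposition~\ref{prop:loc},
\[
b_\lambda=\mathrm{pr}_{0*}\,c_{\mathrm{top}}(F^G)\ \in\ h_T(\HH^{d,G}).
\]
If $\alpha\in h_T(\HH^{d,G})$, the same proposition shows that
$\varphi_\lambda(\alpha)$ is the pushforward of $\alpha\,b_\lambda$ to a point.
It therefore lies in $S$. We have obtained the inclusions
\begin{equation}\label{eq:sandwich}
\sum_\lambda S\,b_\lambda\ \subset\ h_T(\HH^{d,G})\ \subset\
\{\alpha\in Q^{\cM_d}:\varphi_\lambda(\alpha)\in S\text{ for all }\lambda\}.
\end{equation}

In particular, the matrix $\Gamma_{\lambda\mu}=\varphi_\lambda(b_\mu)
=\sum_\nu m_{\lambda\nu}b_\mu(\nu)$ has its entries in $S$. It is a product of
two triangular matrices, and \eqref{eq:triang} gives
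\[
\det\Gamma=\prod_\lambda
\frac{e(\Theta_\lambda^{-,G})}{e(\Theta_\lambda^{+,G})}.
\]
By Proposition~\ref{prop:unit}, $\Gamma$ is invertible over $S$.

By \eqref{eq:triang}, the $b_\mu$ form a basis of $Q^{\cM_d}$ over $Q$. Let
$\alpha=\sum c_\mu b_\mu$ belong to the right-hand side of
\eqref{eq:sandwich}. Then $\sum_\mu\Gamma_{\lambda\mu}c_\mu\in S$ for all
$\lambda$, so all the $c_\mu$ are in $S$. Both inclusions in
\eqref{eq:sandwich} are thus equalities, which proves (1) and (2). Assertion
(3) follows from the invertibility of $\Gamma$.
\end{proof}

\begin{coro}\label{cor:products}
We have $b_\lambda b_\mu=\sum_\nu c_{\lambda\mu}^\nu b_\nu$, where
\[
c_{\lambda\mu}^\nu=\sum_{n\ge0}\ \sum_{\kappa_0<\dots<\kappa_n=\nu}(-1)^n\,
\frac{b_\lambda(\kappa_0)\,b_\mu(\kappa_0)}{b_{\kappa_0}(\kappa_0)}
\prod_{i=1}^n\frac{b_{\kappa_{i-1}}(\kappa_i)}{b_{\kappa_i}(\kappa_i)}\ \in S.
\]
The images of the $b_\lambda$ form a basis of the non-equivariant ring
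$h(\HH^{d,G})$ over $h(\Spec k)$, which is $\ZZ$ or $\mathbb L$. Its structure
constants are the images of the $c_{\lambda\mu}^\nu$ under the augmentation
$S\to h(\Spec k)$.
\end{coro}
\begin{proof}
The formula is the solution of the triangular system
$b_\lambda(\nu)b_\mu(\nu)=\sum_{\kappa\le\nu}c_{\lambda\mu}^\kappa
b_\kappa(\nu)$. The rest follows from the isomorphism
$h(Y)=h_T(Y)\otimes_Sh(\Spec k)$ for smooth $Y$, see
\cite[Corollary 2.3]{Br}, \cite{Me} and \cite[Theorem 3.4]{Kr}.
\end{proof}

\begin{rem}
For $G=1$, the Chow class $b_\lambda$ has dimension $\dim\Theta_\lambda^+$.
This is $d$, minus the number of columns of $\lambda^1$, plus the number of
rows of $\lambda^r$, in agreement with the Betti numbers of \cite{ES}.

Over $\mathbb C$, the Chow ring of $\HH^d$ is its integral cohomology ring. A
rational surface other than $\PP^2$ is an iterated blow-up of a Hirzebruch
surface. Moving the centres to fixed points deforms it into a toric surface,
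and the Hilbert schemes form a smooth family along the deformation. So
Corollary~\ref{cor:products} gives the ring $H^*(\HH^d(X),\ZZ)$ for every
smooth projective rational surface $X$.
\end{rem}

\section{Reduction to subtori}

In this section, $h_T$ is the Chow ring. We determine the coefficients for
which \eqref{eq:brion} is true, and we correct it for the others. The
obstruction is a known one: it comes from non-proportional tangent weights
divisible by the same prime, see Braden, Chen and Sottile
\cite[Theorem 12]{BCS} and Zoller \cite[Section 2]{Zo}. The point here is to
locate it exactly on the Hilbert scheme.

Let $\Lambda$ be a subring of $\QQ$ and $S_\Lambda=\Lambda[t_1,t_2]$. Put
$M(G)=A_T^*(\HH^{d,G})\otimes\Lambda$ and $M=M(1)$. For a prime $p$, let
$T[p]\simeq\mu_p\times\mu_p$ be the $p$-torsion subgroup of $T$.

\begin{thm}\label{thm:subtori}
We have
\[
M=\bigcap_{T'}M(T')\ \cap\ \bigcap_{p}M(T[p]),
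\]
where $T'$ runs through the one-dimensional subtori and $p$ runs through the
primes $p\le d/2$ that are not invertible in $\Lambda$. None of these primes
can be omitted. In particular, $M=\bigcap_{T'}M(T')$ if and only if
$\lfloor d/2\rfloor!$ is invertible in $\Lambda$.
\end{thm}
\begin{proof}
Restriction gives an inclusion $M\subset M(G)$ of free modules of the same
rank. By Theorem~\ref{thm:main} and \eqref{eq:triang}, its determinant is
\[
\Delta_G=\prod_\lambda e(\Theta_\lambda^-)/e(\Theta_\lambda^{-,G}).
\]
This is a product of Euler classes of characters which are non-trivial on $G$,
and $\Delta_GM(G)\subset M$.

In the factorial ring $S_\Lambda$, a prime factor of some $\Delta_G$ is either
$e(\chi)$ for a primitive character $\chi$, or a prime number $p$ which is not
invertible in $\Lambda$. The former does not divide $\Delta_{\ker\chi}$, and
the latter does not divide $\Delta_{T[p]}$. Suppose that $\alpha$ lies in all
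the $M(T')$, and in $M(T[p])$ for all non-invertible $p$. Then its coordinates
in a basis of $M$ have no denominator, so $\alpha\in M$.

Next we show that the primes $p>d/2$ are superfluous. If one of the two weights
$x^{-a-1}y^l$ and $x^ay^{-l-1}$ is trivial on $T[p]$, then the other is not,
and $p$ divides the hook length $a+l+1$. A partition of $n$ has at most $n/p$
hook lengths divisible by $p$, since their number is the size of its
$p$-quotient \cite[I.1, Example 8]{Mac}. Hence
$\dim\Theta_\lambda^{T[p]}\le1$ for all $\lambda$. Every component of
$\HH^{d,T[p]}$ contains a $T$-fixed point, so it is a point or a curve. It is
then fixed pointwise by some $T'$. Restricting from $\HH^{d,T'}$ to each
component in turn, we see that $\bigcap_{T'}M(T')\subset M(T[p])$.

Finally, let $p\le d/2$ be non-invertible in $\Lambda$. Let $\nu$ be a
multistaircase in which $\nu^1$ and $\nu^3$ are rows of length $p$, and
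$|\nu^2|=d-2p$. Then $\Theta_\nu$ contains the weights $x_1^{-p}=x_2^p$ and
$x_3^{-p}=y_2^p$. Let $\alpha$ be the tuple equal to $e(\Theta_\nu)/p$ at $\nu$
and to zero elsewhere. If $G$ is a one-dimensional subtorus, or $G=T[p']$ with
$p'\ne p$, then at least one of these two weights is non-trivial on $G$. So $p$
divides $e(\Theta_\nu)/e(\Theta_\nu^G)$, and $\alpha$ is a multiple of the
class of the point $\nu$ in $M(G)$. But $\alpha\notin M$, because its
pushforward to a point would be $1/p$.
\end{proof}

For a subtorus $T'=\ker\chi$, with $\chi$ primitive, the congruences of
Theorem~\ref{thm:main} have numerical coefficients. If $V$ is a representation
and $V^{T'}=\sum_i\chi^{k_i}$, put $\epsilon(V)=\prod_ik_i\in\ZZ$. Take for
$B'_\lambda$ the connected component of $\tau_\lambda$ in $B_\lambda^{T'}$. Its
chains are easy to list, since the components of $\HH^{n,T'}$ are classified by
the Hilbert multifunctions \cite[Section 2]{Ev}. Let
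\[
\gamma^{T'}_{\lambda\nu}=\sum_{\tau\in B'_\lambda,\ Z_0=\nu}
\frac{\epsilon(F_\tau)}{\epsilon(\Theta_\tau)}\ \in\QQ,\qquad
\delta(T',\lambda)=\dim\Theta_\lambda^{+,T'} .
\]

\begin{coro}\label{cor:numerical}
Suppose that $\lfloor d/2\rfloor!$ is invertible in $\Lambda$. Then
$A_T^*(\HH^d)\otimes\Lambda$ is the set of $\alpha\in S_\Lambda^{\cM_d}$ such
that
\[
\sum_{\nu\ge\lambda}\gamma^{T'}_{\lambda\nu}\,\alpha_\nu\ \in\
e(\chi)^{\delta(T',\lambda)}S_\Lambda
\]
for each of the finitely many pairs $(T'=\ker\chi,\lambda)$ with
$\delta(T',\lambda)>0$. None of these congruences follows from the others.
\end{coro}
\begin{proof}
The integer $\dim\Theta_\tau^{T'}-\dim F_\tau^{T'}$ is constant on the
connected variety $B'_\lambda$. It equals $\delta(T',\lambda)$ by
Proposition~\ref{prop:diag}. So the displayed condition says that
$\varphi_\lambda(\alpha)\in S_\Lambda$, for $G=T'$.

When $\delta(T',\lambda)=0$, replace $b_\lambda$ by the class of the point
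$\lambda$, and $\varphi_\lambda$ by the form $\alpha\mapsto\alpha_\lambda$.
This preserves \eqref{eq:triang} and \eqref{eq:sandwich}, hence the proof of
Theorem~\ref{thm:main}. The condition attached to such a $\lambda$ then holds
automatically. The first assertion now follows from Theorem~\ref{thm:subtori}.

Fix a pair $(T',\lambda)$ of the list. The matrix $\gamma^{T'}$ is triangular
and invertible. So there is $a\in\QQ^{\cM_d}$ such that
$\sum_\nu\gamma^{T'}_{\mu\nu}a_\nu$ is $1$ for $\mu=\lambda$ and $0$ otherwise.
Multiply $a$ by a sufficiently divisible non-zero integer, and by
$e(\chi')^{2d}$ for each of the other subtori $\ker\chi'$ of the list. The
resulting tuple satisfies all the congruences except the chosen one.
\end{proof}

\section{Arbitrary smooth toric surfaces}\label{sec:open}

In this section, $h_T$ is the Chow ring or $K$-theory. Let $X^\circ$ be any
smooth toric surface. By completing and subdividing its fan, we embed it as an
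invariant open subset of a smooth projective toric surface $X$. After blowing
up the isolated points of $X\setminus X^\circ$, we may assume that this
complement is a union of invariant curves.

For an invariant curve $C$, let $J_C\subset h_T(\HH^{d,G})$ be the ideal of the
tuples which vanish at all the multistaircases disjoint from $C$. Number the
fixed points so that $C=C_1$. These multistaircases then form an initial
segment of $\cM_d$. By \eqref{eq:triang} and Theorem~\ref{thm:main}, the
$b_\lambda$ such that $\lambda$ meets $C$ form an explicit basis of $J_C$.

\begin{thm}\label{thm:open}
For every subgroup $G\subset T$, restriction induces an isomorphism
\[
h_T\bigl(\HH^d(X^\circ)^G\bigr)\simeq
h_T(\HH^{d,G})\Big/\sum_{C\subset X\setminus X^\circ}J_C .
\]
\end{thm}
\begin{proof}
The complement of $\HH^d(X^\circ)^G$ in $\HH^{d,G}$ is the union of the closed
subsets $\Sigma_C=\{Z:Z\cap C\ne\emptyset\}$. The equivariant Chow group of
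this union is generated by the images of those of the $\Sigma_C$, and the same
is true for the Grothendieck group of equivariant coherent sheaves. By the
localisation sequence, the restriction is therefore surjective, and its kernel
is the sum of the kernels of the restrictions to the $\HH^d(X\setminus C)^G$.
To identify each of these kernels with $J_C$, it suffices to show that
$h_T(\HH^d(X\setminus C)^G)$ injects into the ring of its fixed points.

Take $C=C_1$. The equations $y_1$ and $y_2$ of $C$ both have order one along
$C$. So there is a generic one-parameter subgroup of $T$ along which both tend
to infinity. For this subgroup, the attracting cells of $p_1$ and $p_2$ in $X$
are contained in $C$. The limit of a point of $X\setminus C$ thus lies in
$X\setminus C$, and the same holds for the limit of a finite subscheme. Hence
the invariant open subset $\HH^d(X\setminus C)^G$ is a union of cells, and
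Proposition~\ref{prop:loc} applies.
\end{proof}

\begin{rem}
For the affine plane $X^\circ=U_r$, the variety $\HH^d(U_r)^G$ is also a union
of cells, and its fixed points form an initial segment of $\cM_d$. Its ring
therefore has as a basis the restrictions of the $b_\lambda$ with $\lambda$
supported at $p_r$. As $G$ varies, this covers the multigraded Hilbert schemes
of ideals of finite colength in $k[x,y]$, for every grading of the variables by
an abelian group.
\end{rem}

\section{Two examples}

In both examples $X=\PP^2$, and $h_T$ is the integral Chow ring.

\subsection*{A sum over chains}
Let $\lambda$ be the staircase $(2,1,1)$ placed at $p_2$. Let $\chi=y_2/x_2$
and $T'=\ker\chi$. The standard chain is $(2,1,1),(1,1),(1),\emptyset$, all the
divisors are $C_1$, and $W=0$. We have $\delta(T',\lambda)=2$.

In the component $B'_\lambda$, the subschemes $Z_0$, $Z_1$, $Z_2$ are
homogeneous, with Hilbert functions $(1,2,1)$, $(1,1)$, $(1)$. Four chains
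satisfy the condition of Lemma~\ref{lm:vanish}. Their weights, read from
\eqref{eq:armleg}, are as follows.
\[
\begin{array}{|c|c|c|c|c|}
\hline
Z_0&Z_1&F_\tau^{T'}&\Theta_\tau^{T'}&
\epsilon(F_\tau)/\epsilon(\Theta_\tau)\\ \hline
(2,1,1)&(1,1)&\chi&\chi^2+2\chi&1/2\\
(2,2)&(2)&\chi^{-1}&\chi+2\chi^{-1}&-1\\
(3,1)&(1,1)&\chi^{-1}&\chi+\chi^{-1}+\chi^{-2}&-1/2\\
(3,1)&(2)&\chi^{-2}&2\chi^{-1}+\chi^{-2}&1\\ \hline
\end{array}
\]
The resulting congruence is
\[
\alpha_{(2,1,1)}-2\alpha_{(2,2)}+\alpha_{(3,1)}\equiv0\pmod{2\,e(\chi)^2}.
\]
It agrees with Bott's formula on the graded Hilbert scheme with Hilbert
function $(1,2,1)$, which is a projective plane.

\subsection*{Three points in the plane}
The rational ring $A_T^*(\HH^3(\PP^2))_\QQ\subset\QQ[t_1,t_2]^{22}$ is written
out in the last section of \cite{Ev}. We give the conditions that must be added
over $\ZZ$. Denote by $[i,j]$ the divisor $ip_1+jp_2$ of the line $C_1$,
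regarded as a subscheme of $\PP^2$.

\begin{prop}
A tuple $\alpha\in A_T^*(\HH^3(\PP^2))_\QQ$ lies in $A_T^*(\HH^3(\PP^2))$ if
and only if its entries have integer coefficients and it satisfies
\begin{itemize}
\item $\alpha_{[3,0]}\equiv\alpha_{[0,3]}\pmod 3$,
\item $\alpha_{[3,0]}\equiv\alpha_{[1,2]}\pmod 2$,
\item $\alpha_{[2,0]\cup p_3}\equiv\alpha_{[0,2]\cup p_3}\pmod 2$,
\end{itemize}
as well as the congruences obtained from these by permuting $p_1,p_2,p_3$.
\end{prop}
\begin{proof}
The coordinates of $\alpha$ in the basis $b_\lambda$ have only integers as
denominators. As in the proof of Theorem~\ref{thm:subtori}, it follows that
$\alpha$ is integral if and only if it lies in $A_T^*(\HH^{3,T[p]})$ for every
prime $p$.

For $d=3$, the only non-primitive tangent weights are $x^{-2}$ and $x^{-3}$ at
staircases with one row, and their analogues for one column. Up to permutation,
the components of positive dimension of the $\HH^{3,T[p]}$ are therefore the
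pencil $\{x_1^3=c\}$ on $C_1$ for $p=3$, and the pencils $\{x_1^3=cx_1\}$ and
$\{x_1^2=c\}\cup p_3$ for $p=2$. The ring of such a pencil consists of the
pairs of elements of $S$ which are congruent modulo $p\,e(x_1)$. The congruence
modulo $e(x_1)$ holds in the rational ring, and the congruence modulo $p$ is
the one in the statement.
\end{proof}

\end{document}
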